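\documentclass[12pt,reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\darrow}{\!\downarrow}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Uf}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\fl}{\mathsf{f}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\num}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Countably Based Combinatory Algebras]
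{Embeddings of Countably Based\\ Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which structures embed into Kleene's second model $\K_2$,
van Oosten's model $\B$, and Scott's graph model $\G$, and we show that
all embeddings between these models are continuous. We then prove that
$\B$ is the least strong completion of $\K_2$ below $\G$. For completions
that can construct and test their own elements we prove a dichotomy:
either the algebra has parallel convergence and is equivalent to $\G$,
or it embeds into every stable model of the lambda calculus. The stable
models form a single class strictly between $\B$ and $\G$, and every
countable partial order occurs between $\B$ and this class.
\end{abstract}


\maketitle

\section{Introduction}

This paper is about the order that embeddability puts on partial
combinatory algebras (pcas). A pca is an abstract model of computation,
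and an embedding exhibits one such model as a part of another. For
countable pcas the standard models leave nothing to distinguish: all of
them embed into Kleene's second model $\K_2$ (Golov and Terwijn
\cite[Corollary 6.2]{GT}, cf.\ also Engeler~\cite{Engeler}). The
uncountable case is different. Kleene's model embeds into van Oosten's
model $\B$, which embeds into Scott's graph model $\G$ \cite{GT}, and
Lutz, Shafer, and Terwijn~\cite{LST} recently proved that both steps are
strict. Their argument for $\G\not\emb\B$ uses an operator of $\G$ that
waits for two inputs in parallel.

One would like to know what lies behind these examples. Which structures
embed into the three models? Is $\B$ forced on us when we make $\K_2$
total? Is parallelism the only reason why a model can fail to
contain~$\G$? We give the following answers.

A structure embeds into $\G$ exactly when it is \emph{countably based},
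that is, when application is continuous for some second countable $T_0$
topology. There are similar criteria for $\K_2$, for $\B$, and for the
stable models of the lambda calculus. The stable models all embed into
each other, and we write $\Sm$ for any one of them
(Section~\ref{sec:sub}). On each of $\K_2$, $\B$, $\Sm$, and $\G$ the
topology is determined by application, and all embeddings between them
are continuous (Section~\ref{sec:non}).

Our two main results concern the completions of $\K_2$. The first is that
\emph{every countably based strong completion of $\K_2$ contains $\B$}
(Theorem~\ref{thm:least}). No order or completeness is assumed here: a
bottom element and least fixed points are produced by the proof. The second
concerns the completions that we call \emph{concrete}, in which elements
can be constructed from reals and told apart by tests. These include $\B$,
$\Sm$, and $\G$. \emph{A concrete completion either has a parallel
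convergence operator and contains $\G$, or it embeds into $\Sm$}
(Theorem~\ref{thm:dichotomy}). So every concrete completion $\A$ that is
not equivalent to $\G$ satisfies
\[
\K_2 \;<\; \B \;\emb\; \A \;\emb\; \Sm \;<\; \G .
\]
Berry~\cite{Berry} introduced stability as a way of excluding parallel
operators. The dichotomy says that, for these algebras and up to
embedding, it is the most general way of doing so. In
Section~\ref{sec:between} we show that the concrete completions between
$\B$ and $\Sm$ contain a copy of $(\mathcal P(\omega),\subseteq)$, and
Section~\ref{sec:rel} gives an effective version of the first result.

We now fix the definitions. A \emph{partial applicative system} (pas) is a
set with a partial binary operation, written as juxtaposition and
associated to the left. It is a \emph{pca} if it has more than one element
and contains $k$ and $s$ such that $kab=a$, $sab\darrow$, and
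$sabc\simeq ac(bc)$ for all $a,b,c$. A \emph{combinatory algebra} is a pca
with total application. An element $r$ \emph{represents} a partial
function $h$ if $ra_1\cdots a_n=h(a_1,\ldots,a_n)$ on the domain of~$h$.

\begin{definition}
A map $F:\A\to\Ca$ between pas's is a \emph{homomorphism} if $ab\darrow$
implies $F(a)F(b)\darrow=F(ab)$. An injective homomorphism is a
(\emph{weak}) \emph{embedding}. An embedding of pcas is \emph{strong} if
it takes some choice of $k,s$ for $\A$ to a choice of $k,s$ for $\Ca$.
We write $\A\emb\Ca$ if there is an embedding, $\A\equiv\Ca$ if there are
embeddings both ways, and $\A<\Ca$ if $\A\emb\Ca\not\emb\A$. A
(\emph{strong}) \emph{completion} of $\A$ is a combinatory algebra into
which $\A$ (strongly) embeds.
\end{definition}

For $\B$ and $\K_2$ we use the coding from~\cite{LST}. The elements of
$\B$ \cite{vanOosten} are the partial functions on $\omega$, and
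\[
\varphi\cdot\psi=\Phi_{\varphi(0)}^{\varphi\oplus\psi},
\]
where a computation that asks for an undefined value of its oracle
diverges. The pca $\K_2$ consists of the total functions, with $f\cdot g$
defined when it is total. In both models, any operation computed by an
oracle machine from its arguments and a fixed parameter is representable.
The model $\G$ \cite{Scott} is $\mathcal P(\omega)$ with
\[
X\cdot Y=\{n\mid \exists u\,(\langle n,u\rangle\in X\wedge D_u\subseteq Y)\},
\]
where $D_u$ is the $u$th finite set. We give $\K_2$ the Baire topology. We
give $\B$ and $\G$ the Scott topology, with basic open sets
$\{x\mid d\subseteq x\}$ for finite~$d$. Every continuous map
$\G^n\to\G$ is representable.

A \emph{coherence space} is a countable set of tokens with a reflexive and
symmetric relation called coherence. We identify it with the set of its
cliques, again with the Scott topology. Two cliques are \emph{compatible}
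if their union is a clique. A map $h$ is \emph{stable} if it is continuous
and $h(x\cap y)=h(x)\cap h(y)$ for compatible $x,y$. Coherence spaces and
stable maps form a cartesian closed category \cite[Chapter~8]{GLT}. The
tokens of the function space $X\Rightarrow Y$ are the pairs $(d,t)$ of a
finite clique of $X$ and a token of $Y$. Distinct tokens $(d,t)$ and
$(d',t')$ cohere if and only if either $d,d'$ are incompatible or $t,t'$
are distinct and coherent. Note that the set $\B$ is a coherence space,
whose tokens are the pairs of numbers.

A \emph{stable model} is a coherence space $D$, with at least one token,
that has $D\Rightarrow D$ as a stable retract. It is a combinatory algebra
in which application is stable and every stable map $D^n\to D$ is
representable. For the construction of such models see
Girard~\cite{Girard} and Krivine~\cite{Krivine}. Throughout, $\Sm$ is an
arbitrary stable model.

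In a pca we put $\I=skk$, $\tr=k$, and $\fl=k\I$. The pair $[a,b]$ is
always defined and satisfies $[a,b]z\simeq zab$. The numerals are
$\num0=\I$ and $\num{n+1}=[\fl,\num n]$, so that $\num n\,\tr$ is $\tr$
for $n=0$ and $\fl$ otherwise. In a combinatory algebra we freely use
abstraction, definition by cases, definition by recursion equations, and
the representability of the computable functions on numerals
\cite{Barendregt}. We write $a^nb$ for $a(a(\cdots(ab)))$ with $n$ copies
of~$a$. For $g\in\omega^\omega$, the sequence $0^n1g$ consists of $n$
zeros, a one, and then~$g$.

\section{Subalgebras}\label{sec:sub}

Several embeddings in \cite{GT,LST} are obtained by first simulating
application and then using the recursion theorem to remove the simulating
program. The second step works in every pca. The device below, in which a
pair hands its own program to its argument, is familiar from the lambda
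calculus, cf.~\cite{BPG}.

\begin{lemma}\label{lem:sim}
Let $\A$ be a pas, $\Ca$ a pca, and $e:\A\to\Ca$ an injection. Suppose
that $r\in\Ca$ satisfies $r\,e(a)\,e(b)=e(ab)$ whenever $ab\darrow$. Then
there is an embedding $F:\A\to\Ca$ with $F(a)\fl=e(a)$ for all~$a$.
\end{lemma}
\begin{proof}
Choose $q$ with $qxyz\simeq[x,rzy]$, and put $F(a)=[q,e(a)]$. Then
$F(a)\fl=e(a)$, so $F$ is injective. If $ab\darrow$ then
\[
F(a)F(b)\simeq F(b)\,q\,e(a)\simeq q\,q\,e(b)\,e(a)
\simeq[q,r\,e(a)\,e(b)]=F(ab).\qedhere
\]
\end{proof}

\begin{definition}
A topology on a pas $\A$ is \emph{compatible} if it is $T_0$ and
application is continuous on its domain, as a subspace of $\A\times\A$.
We call $\A$ \emph{countably based} if it has a second countable
compatible topology.
\end{definition}

The topologies of $\K_2$, $\B$, $\Sm$, and $\G$ are compatible. In (iii)
below, a decision tree asks for one value at a time and branches on the
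answer. It gives an output only if all its questions are answered and it
reaches a leaf labeled with a number.

\begin{theorem}\label{thm:sub}
Let $\A$ be a pas.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\A\emb\G$ if and only if $\A$ is countably based.
\item $\A\emb\K_2$ if and only if $\A$ has a compatible topology with a
countable base of clopen sets.
\item $\A\emb\B$ if and only if there are partial functions
$c_0,c_1,\ldots$ from $\A$ to $\omega$, jointly separating points, such
that for each $n$ some decision tree computes $c_n(ab)$ from the values
$c_m(a)$ and $c_m(b)$ whenever $ab\darrow$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an embedding $F$, pull back the topology in (i) and (ii), and take
$c_n(a)\simeq F(a)(n)$ in (iii). For the converses we apply
Lemma~\ref{lem:sim}.

Let $U_0,U_1,\ldots$ be a base of a compatible topology. Let $R_n$ be the
set of $(j,l)$ such that every defined product of an element of $U_j$ with
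an element of $U_l$ lies in $U_n$. If $ab\darrow$, then by continuity
\begin{equation}\label{eq:rect}
ab\in U_n\iff\exists(j,l)\in R_n\,(a\in U_j\wedge b\in U_l).
\end{equation}
For (i), put $e(a)=\{n\mid a\in U_n\}$. By \eqref{eq:rect}, application is
simulated by the continuous map
$(X,Y)\mapsto\{n\mid R_n\cap(X\times Y)\neq\emptyset\}$.
For (ii), take the base closed under complements and let $e(a)$ be the
characteristic function of $\{n\mid a\in U_n\}$. Relative to a fixed
oracle we compute $e(ab)(n)$ by searching for a witness to
\eqref{eq:rect}, either for $U_n$ or for its complement. For (iii), put
$e(a)(n)\simeq c_n(a)$ and code all the trees into one oracle.
\end{proof}

\begin{lemma}\label{lem:retract}
Every coherence space is a stable retract of $\Sm$.
\end{lemma}
\begin{proof}
The retracts of $\Sm$ are closed under $\Rightarrow$, and under passing to
a subset of the tokens. So they include the space $O$ with one token. As
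every pca is infinite, $\Sm$ has infinitely many tokens $t$, and the
tokens $(\{t\},t)$ of $\Sm\Rightarrow\Sm$ form an infinite clique $P$. In
$N=(P\Rightarrow O)$ there are infinitely many tokens, no two of which
cohere. The tokens $(\{n\},m)$ of $N\Rightarrow N$ form a copy of the
space $\B$. Hence $\B\Rightarrow O$ is a retract of $\Sm$. Its tokens are
the finite partial functions, and two distinct ones cohere exactly when
they are incompatible.

Now take any coherence space, with numbers as tokens. Let $\sigma_n$ have
value $1$ at $n$, value $0$ at each $m<n$ that coheres with $n$, and no
other values. For $m<n$, the functions $\sigma_m$ and $\sigma_n$ are
incompatible if and only if $m$ coheres with $n$. So the $\sigma_n$ form a
copy of the given space in $\B\Rightarrow O$.
\end{proof}

For $U\subseteq\A$ write $U^*=\{(a,b)\mid ab\in U\}$. For total $\A$,
Theorem~\ref{thm:sub}(i) asks that the sets $U_n^*$ be unions of
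rectangles. For $\Sm$ the rectangles have to be disjoint.

\begin{theorem}\label{thm:stable}
A pas $\A$ with total application embeds into $\Sm$ if and only if there
is a countable family $\Uf$ of nonempty subsets of $\A$, separating
points, such that for each $U\in\Uf$ the set $U^*$ is a union of pairwise
disjoint rectangles $V\times W$ with $V,W\in\Uf$. This holds for every
coherence space with a stable application. In particular, all stable
models are equivalent, and $\B\emb\Sm\emb\G$.
\end{theorem}
\begin{proof}
Let $\A$ be a subalgebra of a coherence space with a stable application.
For a finite clique $d$ put $U_d=\{x\in\A\mid d\subseteq x\}$. By
stability, each $(x,y)\in U_d^*$ lies above exactly one minimal pair
$(d_1,d_2)$ of finite cliques with $d\subseteq d_1d_2$. So the
corresponding rectangles $U_{d_1}\times U_{d_2}$ are disjoint and have
union $U_d^*$. The nonempty $U_d$ form a family as required.

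Conversely, let $\Uf$ be given, with a partition $R_U$ of each $U^*$ into
rectangles. Let $X$ be the coherence space on $\Uf$ in which two sets
cohere if they intersect. Put $e(a)=\{U\mid a\in U\}$, and
\[
h(x,y)=\{U\mid V\in x\text{ and }W\in y\text{ for some }V\times W\in R_U\}.
\]
If $x,y$ are cliques, $V,V'\in x$, and $W,W'\in y$, then $V\times W$ meets
$V'\times W'$. It follows that $h(x,y)$ is a clique. It also follows that
each $U\in h(x,y)$ has only one witnessing rectangle, so $h$ is stable.
Clearly $e$ is injective and $h(e(a),e(b))=e(ab)$. By
Lemma~\ref{lem:retract} we can transfer $e$ and $h$ to $\Sm$, where $h$
becomes representable. Now apply Lemma~\ref{lem:sim}.

Finally, application in $\B$ is stable. Indeed, convergent computations on
the same input from compatible oracles coincide, so they use only the
common part of the oracles. That $\Sm\emb\G$ is
Theorem~\ref{thm:sub}(i).
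\end{proof}

The models of Scott's continuous semantics also form a single class. For
graph models compare Longo~\cite{Longo}.

\begin{proposition}
Let $D$ be a nontrivial $\omega$-continuous domain with a least element
$\bot$ that has its continuous function space as a retract. Then
$D\equiv\G$.
\end{proposition}
\begin{proof}
The Scott topology shows that $D$ is countably based. Fix $u\neq\bot$, and
choose $c_n\in D$ such that $c_n\num m$ is $u$ for $m=n$ and $\bot$
otherwise. Using the retraction, let $e(X)$ be the code of the function
that sends $x$ to $u$ if $c_nx\neq\bot$ for some $n\in X$, and to $\bot$
otherwise. Then $e:\G\to D$ is continuous, with continuous left inverse
$a\mapsto\{n\mid a\num n\neq\bot\}$. So Lemma~\ref{lem:sim} applies.
\end{proof}

The criteria of Theorem~\ref{thm:sub} quantify over topologies. They
cannot be replaced by criteria that are absolute between models of set
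theory.

\begin{proposition}
There is an explicitly defined pca $\Ca$ for which each of $\Ca\emb\K_2$
and $\Ca\emb\G$ is equivalent to the continuum hypothesis.
\end{proposition}
\begin{proof}
Let $Z=2^\omega\times2^\omega$. A \emph{corner} is a triple
$((u,v),(u',v),(u,v'))$ with $u\neq u'$ and $v\neq v'$. We use the fact,
essentially due to Sierpi\'nski~\cite{Sierpinski}, that CH holds if and
only if $Z$ has a countable coloring without monochromatic corners. Under
CH, $Z$ is covered by countably many graphs of functions and their
inverses, which gives the coloring. If CH fails, take any countable
coloring and $\aleph_1$ horizontal lines. Each has only countably many
points that are alone in their color on that line. Some vertical line
avoids all these points, and two of its $\aleph_1$ crossings have the same
color. This gives a monochromatic corner.

Let $\Ca$ be the least set of formal expressions that contains $k$, $s$,
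$\delta$, and the points of $Z$, and that contains $ka$, $sa$, $sab$,
$\delta a$, $\delta ab$ along with $a$ and $b$. Application is the least
partial operation that forms these expressions and satisfies
$ka\cdot b=a$, $sab\cdot c\simeq(a\cdot c)\cdot(b\cdot c)$, and
\[
\delta ab\cdot c=
\begin{cases}
\tr&\text{if }a=b=c\in Z,\\
\fl&\text{if $(a,b,c)$ is a corner.}
\end{cases}
\]
Given a coloring as above, refine the topology of $Z$ by making the color
classes clopen. Topologize $\Ca$ as a countable sum of finite powers of
$Z$, one for each shape of expression. A convergent call of $\delta$
returns $\tr$ exactly when its arguments have the same color. So
convergent evaluations that start from the same shapes and colors proceed
identically, copying points from the same positions. Hence application is
continuous, and $\Ca\emb\K_2$.

Conversely, suppose $\Ca$ is countably based. Since negation is
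representable, some open $U$ contains $\tr$ but not $\fl$. Color $z\in Z$
by a basic neighborhood $V$ such that $\delta abc\in U$ whenever
$a,b,c\in V$ and $\delta abc\darrow$. No corner is monochromatic, so CH
holds.
\end{proof}

\section{Nonembeddings}\label{sec:non}

Lutz, Shafer, and Terwijn use a counting argument on the diagonal to show
that $\B\not\emb\K_2$, and to rule out nonmonotone embeddings of $\G$ into
$\B$ \cite[Theorems 2.1 and 2.2]{LST}. We apply their argument to
arbitrary convergent sequences and obtain automatic continuity. Results of
this kind are known for monoids of functions~\cite{Elliott}. The last
paragraph of the proof follows van Oosten and Voorneveld
\cite[Lemma~2.1]{vOV}.

\begin{theorem}\label{thm:cont}
Let $\A$ be one of $\K_2$, $\B$, $\Sm$, $\G$, and let $\Ca$ be a pas with
a second countable compatible topology. Every homomorphism $F:\A\to\Ca$ is
continuous, and every embedding is a homeomorphism onto its image. In
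particular, $\A$ has only one second countable compatible topology.
\end{theorem}
\begin{proof}
We first note the following property of $\A$.
\begin{enumerate}
\item[$(*)$] There are elements $b_y$, $y\in2^\omega$, such that every
continuous $h:2^\omega\to\A$ has the form $h(y)=ab_y$ for some $a\in\A$.
\end{enumerate}
In $\K_2$ and $\B$ take $b_y=y$, and compute $h(y)(n)$ by reading $y$
until the string read so far forces a value. In $\G$ and $\Sm$ consider
\[
x\mapsto\bigcup_{\tau\subseteq x}\ \bigcap\{h(y)\mid y\supset\tau\},
\]
where $\tau$ ranges over binary strings, identified with their graphs.
This map extends $h$. For $\G$ it is a continuous map $\G\to\G$. For $\Sm$
it is a stable map $\B\to\Sm$, because compatible strings are comparable,
and the space $\B$ is a retract of $\Sm$. In both cases $(*)$ follows.

Suppose $F$ is not continuous. Then there are a sequence $c_n\to c$ and an
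open $U$ that contains $F(c)$ but no $F(c_n)$. By $(*)$, for each
$x\in2^\omega$ there is $a_x$ such that $a_xb_x=c$, and $a_xb_y=c_n$ if
$x$ and $y$ first differ at $n$. Choose basic open sets $V_x\ni F(a_x)$
and $W_x\ni F(b_x)$ all of whose defined products lie in $U$. As there are
only countably many such pairs, $(V_x,W_x)=(V_y,W_y)$ for some $x\neq y$.
Then $F(a_xb_y)=F(a_x)F(b_y)\in U$, a contradiction.

Now let $F$ be injective. Take $b,b'\in\A$ and an open $U$ that contains
$F(b)$ but not $F(b')$. For $\B$, $\Sm$, and $\G$ we can take
$b'=\emptyset$, since $F$ is continuous and $\A$ is the only neighborhood
of $\emptyset$. For each basic open $V\subseteq\A$ there is $a$ with
$ax=b$ on $V$ and $ax=b'$ off $V$. So
$F(V)=\{y\in F(\A)\mid F(a)y\in U\}$ is open in $F(\A)$.
\end{proof}

Since $\B$ is total and embeds into $\Sm$, the next theorem contains both
$\B\not\emb\K_2$ and $\G\not\emb\B$.

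\begin{theorem}\label{thm:non}
No completion of $\K_2$ embeds into $\K_2$, and $\G\not\emb\Sm$.
\end{theorem}
\begin{proof}
Let $F:\K_2\to\Ca$ be an embedding, with $\Ca$ total and countably based.
Take $\mu\in\K_2$ with $\mu\cdot0^n1g=g$ for all $n$ and $g$. By
Theorem~\ref{thm:cont}, the constant sequence $F(g)=F(\mu)F(0^n1g)$
converges to $F(\mu)F(0^\omega)$, whatever $g$ is. So $\Ca$ is not
Hausdorff, and $\Ca\not\emb\K_2$.

An embedding $F:\G\to\Sm$ would be continuous, so
$F(\emptyset)\subsetneq F(\omega)$. Let $R\in\G$ represent binary union.
The stable map $(x,y)\mapsto F(R)xy$ would have value $F(\omega)$ at the
compatible pairs $(F(\omega),F(\emptyset))$ and
$(F(\emptyset),F(\omega))$, and value $F(\emptyset)$ at their
intersection, which is impossible.
\end{proof}

\section{Embedding $\B$ into completions of $\K_2$}\label{sec:least}

Terwijn~\cite{Terwijn} gave two strong completions of $\K_2$: a term
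model, and the inclusion in $\B$. In this section we show that $\B$ is
least among the countably based ones. We need less than a strong
embedding, namely Longley's condition of decidability~\cite{Longley}.

\begin{definition}
An embedding $F$ of $\K_2$ into a combinatory algebra $\A$ is
\emph{decidable} if some $d\in\A$ satisfies $dF(0^\omega)=\tr$ and
$dF(1^\omega)=\fl$. In that case $\A$ is a \emph{decidable completion}
of~$\K_2$.
\end{definition}

Strong embeddings are decidable. Indeed, if $\delta\in\K_2$ sends
$0^\omega$ and $1^\omega$ to the truth values built from the preserved
combinators, then we can take $dx=F(\delta)\,x\,\tr\,\fl$.

The proof has two steps. Least fixed points suffice to simulate $\B$, and
continuity of $F$ creates least fixed points. The following notion is
adapted from~\cite{ADJ}.

\begin{definition}
A combinatory algebra is \emph{rational} with respect to a partial order
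if application is monotone, there is a least element $\bot$, and there is
an element $Y$ such that for all $a$ and $c$,
\begin{equation}\label{eq:rational}
c(Ya)=\sup_n c(a^n\bot).
\end{equation}
An element $a$ \emph{tracks} a partial function $\varphi$ if
$a\num n=\num{\varphi(n)}$ for $n\in\dom\varphi$, and $a\num n=\bot$ for
all other~$n$.
\end{definition}

In a rational algebra $a(Ya)=Ya$. Also $\bot a\leq k\bot a=\bot$, so
$\bot a=\bot$. Since $\num n\,\tr\,x\,x=x$ for all $x$, no numeral equals
$\bot$, and an element tracks at most one function. Tracking a total
function makes sense in any combinatory algebra.

\begin{lemma}\label{lem:B}
Let $\A$ be rational, and suppose every total function is tracked in $\A$.
Then every $\varphi\in\B$ is tracked, and there are an injection
$e:\B\to\A$ and elements $N,\get,r$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $Na=e(\varphi)$ for every $a$ that tracks $\varphi$,
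\item $\get\,e(\varphi)$ tracks $\varphi$,
\item $r\,e(\varphi)\,e(\psi)=e(\varphi\cdot\psi)$.
\end{enumerate}
Consequently $\B\emb\A$, by an embedding that is decidable on $\K_2$.
\end{lemma}
\begin{proof}
Code by numbers the configurations of the oracle machine that computes
$(\varphi\cdot\psi)(n)$. Let $\mathsf{next}$ represent the function giving
the configuration that follows a query, from the current configuration and
the answer. Define $H$ so that for every configuration $c$,
\[
Habw\num c=
\begin{cases}
\num v&\text{if $c$ halts with output $v$,}\\
w\,\num{c'}&\text{if $c$ moves to $c'$ without a query,}\\
u\,\tr\,z\,z&\text{if $c$ makes a query.}
\end{cases}
\]
In the last case $u$ is $a\num m$ or $b\num m$, according as the query is
$\varphi(m)$ or $\psi(m)$, and $z=w(\mathsf{next}\,\num c\,u)$. This case
gives $z$ if $u$ is a numeral and $\bot$ if $u=\bot$. Suppose $a$ and $b$
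track $\varphi$ and $\psi$. By induction on $j$, the element
$((Hab)^j\bot)\num c$ is $\num v$ if the computation from $c$ halts with
output $v$ in fewer than $j$ steps, and $\bot$ otherwise. By
\eqref{eq:rational}, applying $Y(Hab)$ to initial configurations gives an
element $\mathsf{app}$ such that $\mathsf{app}\,a\,b$ tracks
$\varphi\cdot\psi$. Every $\varphi$ equals $f\cdot f$ for a total $f$
coding its graph, so every $\varphi$ is tracked.

Next we select canonical representatives. Take $G$ with
$Gawx=[ax,w[\fl,x]]$, and put $Na=Y(Ga)\num0$. By \eqref{eq:rational},
\[
Na=\sup_j\ [a\num0,[a\num1,\ldots[a\num{j},\bot]\ldots]].
\]
So $Na$ depends only on the values $a\num n$, and (i) defines a map $e$.
Let $\get\,x\,\num n$ be the $n$th entry of the list $x$. Since $Y(Ga)$ is
a fixed point of $Ga$, we have $\get\,(Na)\,\num n=a\num n$. This gives
(ii) and the injectivity of $e$. For (iii) take
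$rxy=N(\mathsf{app}\,(\get\,x)(\get\,y))$. Lemma~\ref{lem:sim} gives the
embedding, and $dx=\get\,(x\fl)\,\num0\,\tr$ shows that it is decidable.
\end{proof}

Recall that the \emph{specialization order} of a $T_0$ space puts
$a\leq b$ if $a$ is in the closure of $\{b\}$. Continuous maps are
monotone for this order. A point in the closure of a set lies below every
upper bound of that set.

\begin{lemma}\label{lem:fix}
Let $\A$ be a combinatory algebra with a compatible topology, and let
$F:\K_2\to\A$ be a decidable embedding, with witness $d$. Suppose that
\begin{equation}\label{eq:closure}
F(0^\omega)\text{ is in the closure of }\{F(0^n1g)\mid n\in\omega\}
\text{ for every }g.
\end{equation}
Let $\A_0$ be the subalgebra generated by the range of $F$ and finitely
many elements $c_1,\ldots,c_m$, among which are $k,s,d$. Then $\A_0$ is
rational in the specialization order, and every total function is tracked
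in $\A_0$.
\end{lemma}
\begin{proof}
Write $f^-$ for $n\mapsto f(n+1)$. Every computable operation on
$\omega^\omega$ is performed on the range of $F$ by an element of that
range. Using $d$, we can also make definitions by cases in $\A_0$ on
decidable properties of $f(0)$. By recursion, counting $f(0)$ down and
taking tails, we get an element of $\A_0$ that sends $F(f)$ and $\num n$
to $\num{f(n)}$. So every total function is tracked.

Again by recursion, there is $E\in\A_0$ with
\[
E\,F(f)=
\begin{cases}
F(f^-)&\text{if }f(0)=0,\\
c_{f(0)}&\text{if }1\leq f(0)\leq m,\\
(E\,F(g))(E\,F(g'))&\text{if }f(0)>m\text{ and }f^-=g\oplus g'.
\end{cases}
\]
By induction on terms, every element of $\A_0$ has the form $E\,F(g)$.
Next take $Q\in\A_0$ with
\[
Q\,F(f)\,a=
\begin{cases}
a(Q\,F(f^-)\,a)&\text{if }f(0)=0,\\
E\,F(f^-)&\text{otherwise,}
\end{cases}
\]
and put $Y=Q\,F(0^\omega)$. Then $Ya=a(Ya)$. If $b=E\,F(g)$, then
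$Q\,F(0^n1g)\,a=a^nb$. The map $x\mapsto c(Qxa)$ is continuous, so
\eqref{eq:closure} gives, for all $a,b,c\in\A_0$,
\begin{equation}\label{eq:limit}
c(Ya)\text{ is in the closure of }\{c(a^nb)\mid n\in\omega\}.
\end{equation}
With $a=c=\I$ we get $Y\I\leq b$ for every $b\in\A_0$. Thus $\bot=Y\I$ is
the least element of $\A_0$. For $a\in\A_0$, monotonicity and $Ya=a(Ya)$
give $a^n\bot\leq Ya$. So $c(Ya)$ is an upper bound of the elements
$c(a^n\bot)$. By \eqref{eq:limit} with $b=\bot$, it is the least one.
\end{proof}

\begin{theorem}\label{thm:least}
$\B$ embeds into every countably based decidable completion of $\K_2$. In
particular, $\B$ is the least strong completion of $\K_2$ that embeds
into~$\G$.
\end{theorem}
\begin{proof}
The sequence $0^n1g$ converges to $0^\omega$, so \eqref{eq:closure} holds
by Theorem~\ref{thm:cont}. Now apply Lemmas \ref{lem:fix}
and~\ref{lem:B}.
\end{proof}

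The usual domain theoretic models all fall under Lemma~\ref{lem:B}.

\begin{proposition}\label{prop:cpo}
Let $\A$ be a combinatory algebra on a directed complete partial order
with a least element, and suppose application preserves directed suprema.
Then $\A$ is a decidable completion of $\K_2$, and $\B\emb\A$.
\end{proposition}
\begin{proof}
Take $g$ with $gya=a(ya)$, and put $Y=\sup_ng^n\bot$. Since
$(g^n\bot)a=a^n\bot$, this satisfies \eqref{eq:rational}. If $x$ is the
supremum of the lists $[\num{f(0)},\ldots[\num{f(j)},\bot]\ldots]$, then
$\get\,x$ tracks $f$. So Lemma~\ref{lem:B} applies.
\end{proof}

\section{Embedding completions of $\K_2$ into $\Sm$}\label{sec:dich}

We now prove a converse to $\G\not\emb\Sm$. The relevant operator is
parallel convergence~\cite{AO}, a weak form of Plotkin's
parallel-or~\cite{Plotkin}. The closest earlier results concern
first-order Boolean functions in PCF, where there is a greatest stable and
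a least unstable degree of parallelism, see Bucciarelli~\cite{Bucciarelli}
and Pucella and Panangaden~\cite{PP}. There the domains are given in
advance. Here the coherence space has to be constructed from the algebra.

\begin{definition}\label{def:concrete}
A countably based decidable completion $\A$ of $\K_2$ is \emph{concrete}
if the following hold.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item There is $w\in\A$ such that for each $a\in\A$ there is
$f\in\omega^\omega$ with $wb=a$ for every $b$ that tracks $f$.
\item For $a\neq b$ there is a test $t$ with $ta\neq tb$, where a
\emph{test} is an element $t$ such that $tx\in\{\bot,\I\}$ for all $x$.
\end{enumerate}
We say that $\A$ has \emph{parallel convergence} if some $p\in\A$
satisfies
\[
p\,\bot\,\bot=\bot,\qquad p\,\I\,\bot=p\,\bot\,\I=p\,\I\,\I=\I.
\]
\end{definition}

The element $\bot$ in this definition is provided by (C1). If $w$ is among
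the generators in Lemma~\ref{lem:fix}, then $\A_0=\A$, because $\A_0$
tracks all total functions. So $\A$ is rational.

\begin{proposition}\label{prop:concrete}
$\B$, $\Sm$, and $\G$ are concrete.
\end{proposition}
\begin{proof}
They are decidable completions by Proposition~\ref{prop:cpo}. For finite
$d$, the map with value $\I$ if $d\subseteq x$ and $\emptyset$ otherwise
is representable, which gives (C2). In $\G$, the continuous map
$b\mapsto\{n\mid0\in b\,\num n\,\tr\,\{0\}\,\emptyset\}$ sends trackers of
$f$ to $f^{-1}(0)$, which gives (C1).

In $\B$, recursion gives an element $c$ such that $c\num n$ is the
constant function $n$. The same holds in $\Sm$, if we view the space $\B$
as a retract of $\Sm$. Then $\beta(b)(n)\simeq(c(b\num n))(0)$ defines a
map into $\B$ that sends trackers of $f$ to $f$. It is computable from a
parameter in the case of $\B$, and stable in the case of $\Sm$. For $\B$,
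compose $\beta$ with the map that subtracts $1$ from positive values and
makes the others undefined. For $\Sm$, list the tokens as $t_0,t_1,\ldots$
and compose $\beta$ with the following stable map: put $t_n$ in the output
if $\varphi(0),\ldots,\varphi(n)$ are defined, $\varphi(n)=1$, and
$\{t_m\mid m\leq n,\ \varphi(m)=1\}$ is a clique. Both maps take
$\omega^\omega$ onto the model.
\end{proof}

For the rest of the section $\A$ is concrete, and $e,N,\get,r$ are as in
Lemma~\ref{lem:B}.

\begin{lemma}\label{lem:por}
If $\A$ has parallel convergence then $\G\emb\A$.
\end{lemma}
\begin{proof}
Identify $X\subseteq\omega$ with the function that has domain $X$ and
constant value $0$. As $\num0=\I$, an element $a$ tracks $X$ if $a\num n$
is $\I$ on $X$ and $\bot$ off $X$. Take $P$ with
$Pawx=p\,(ax)(w[\fl,x])$, and put $\mathsf{some}\,a=Y(Pa)\num0$. By
\eqref{eq:rational},
\[
\mathsf{some}\,a=\sup_j\ p(a\num0)(p(a\num1)(\cdots(p(a\num j)\bot)\cdots)).
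\]
If $a$ tracks a set, this is $\I$ when the set is nonempty and $\bot$
otherwise. By recursion on $u$, there is an element $\mathsf{all}$ with
\[
\mathsf{all}\,b\,\num u=b\num{m_1}(b\num{m_2}(\cdots(b\num{m_l}\,\I)\cdots)),
\qquad D_u=\{m_1,\ldots,m_l\}.
\]
If $b$ tracks $Z$, this is $\I$ when $D_u\subseteq Z$ and $\bot$
otherwise. So when $a$ and $b$ track $X$ and $Z$, the set $X\cdot Z$ is
tracked by
\[
\lambda n.\ \mathsf{some}\,(\lambda u.\ a\langle n,u\rangle\,(\mathsf{all}\,b\,u)),
\]
where $\langle\cdot,\cdot\rangle$ is computed on numerals. Composing with
$\get$ and $N$ gives an element that sends $e(X)$ and $e(Z)$ to
$e(X\cdot Z)$. Apply Lemma~\ref{lem:sim}.
\end{proof}

Let $M$ be the set of maps $\B\to\A$ of the form
$\varphi\mapsto c\,e(\varphi)$ with $c\in\A$. These maps are continuous,
since $e(\varphi)=F(\varphi)\fl$ for an embedding $F$ of $\B$, to which
Theorem~\ref{thm:cont} applies. The set $M$ contains the constant maps and
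is closed under pointwise application. By Lemma~\ref{lem:B}(iii), if
$h,h'\in M$ then so is $\varphi\oplus\psi\mapsto h(\varphi)h'(\psi)$. By
(C1), the map $\pi(\varphi)=w(\get\,e(\varphi))$ in $M$ is onto.

Call $U\subseteq\A$ \emph{stable} if for every $h\in M$ the set
$h^{-1}(U)$ is open and closed under intersections of compatible pairs.
(So it is a stable neighborhood in the sense of Zhang~\cite{Zhang}.) We do
not require $U$ itself to be open in $\A$.

\begin{lemma}\label{lem:tests}
If $\A$ does not have parallel convergence, then $\{x\mid tx=\I\}$ is
stable for every test $t$.
\end{lemma}
\begin{proof}
The set is open, since $\{\bot\}$ is closed, and so are its preimages. Let
$h(\varphi)=c\,e(\varphi)$. Suppose that $\varphi,\psi$ are compatible and
$t\,h(\varphi)=t\,h(\psi)=\I$, while $t\,h(\varphi\cap\psi)=\bot$. Let $a$
track $\varphi\cup\psi$. Since all total functions are tracked, there is
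$g$ with
\[
gxy\num n=
\begin{cases}
x(a\num n)&\text{if }n\in\dom\varphi\setminus\dom\psi,\\
y(a\num n)&\text{if }n\in\dom\psi\setminus\dom\varphi,\\
a\num n&\text{otherwise.}
\end{cases}
\]
Then $g\bot\bot$, $g\,\I\bot$, $g\bot\I$, $g\,\I\,\I$ track
$\varphi\cap\psi$, $\varphi$, $\psi$, $\varphi\cup\psi$ respectively. So
$pxy=t(c(N(gxy)))$ is a parallel convergence operator, where
$p\,\I\,\I=\I$ holds by monotonicity.
\end{proof}

\begin{lemma}\label{lem:rect}
If $U$ is stable, then $U^*$ is a union of countably many pairwise
disjoint rectangles whose sides are nonempty and stable.
\end{lemma}
\begin{proof}
Call two elements of $\A$ \emph{adjacent} if they are $h(\varphi)$ and
$h(\psi)$, in either order, for some $h\in M$ and $\varphi\subseteq\psi$.
A \emph{component} of a set is a connected component of the graph that
adjacency induces on it.

\emph{Step 1. A component $V$ of a stable set $T$ is stable.}
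Let $h\in M$ and $h(\varphi)\in V$. There is a finite
$\sigma\subseteq\varphi$ such that $h$ maps all extensions of $\sigma$
into $T$. Their images are all adjacent to $h(\sigma)$, so they all lie in
$V$. Thus $h^{-1}(V)$ is open. If $\varphi,\psi\in h^{-1}(V)$ are
compatible, then $h(\varphi\cap\psi)$ lies in $T$ and is adjacent to
$h(\varphi)$, so it lies in $V$.

\emph{Step 2. Let $x_0,x_1$ be adjacent and let $y_0,y_1$ be adjacent. If
$x_jy_l\in U$ for three of the pairs $(j,l)$, then this holds for the
fourth.} After renumbering, $x_j=h(\varphi_j)$ and $y_l=h'(\psi_l)$ with
$\varphi_0\subseteq\varphi_1$ and $\psi_0\subseteq\psi_1$. Apply the
stability of $U$ to $\varphi\oplus\psi\mapsto h(\varphi)h'(\psi)$. It
shows that $\{(j,l)\mid x_jy_l\in U\}$ is upward closed and closed under
meets in $\{0,1\}^2$. No such set has exactly three elements.

\emph{Step 3. The rectangles.} For $(a,b)\in U^*$, the sets
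$\{x\mid xb\in U\}$ and $\{y\mid ay\in U\}$ are stable, by the closure
properties of $M$. Let $V$ be the component of $a$ in the first and $W$
the component of $b$ in the second, and put $R(a,b)=V\times W$. The sides
are stable by Step~1.

Let $(a',b')\in R(a,b)$. Take a path $a=a_0,\ldots,a_m=a'$ in $V$ and a
path $b=b_0,\ldots,b_n=b'$ in $W$. All $a_jb_0$ and $a_0b_l$ lie in $U$.
By Step~2 and induction on $j+l$, all $a_jb_l$ lie in $U$. Hence
$R(a,b)\subseteq U^*$. It follows that $V$ is a connected subset of
$\{x\mid xb'\in U\}$ containing $a'$, and likewise for $W$. So
$R(a,b)\subseteq R(a',b')$. In particular $(a,b)\in R(a',b')$, and the
same argument gives the reverse inclusion. Thus the sets $R(a,b)$
partition $U^*$.

Their preimages under $\pi\times\pi$ are disjoint nonempty open subsets of
the second countable space $\B\times\B$. So there are only countably many
of them.
\end{proof}

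\begin{theorem}\label{thm:dichotomy}
Let $\A$ be a concrete completion of $\K_2$. Then exactly one of the
following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\A$ has parallel convergence, and $\A\equiv\G$;
\item $\B\emb\A\emb\Sm$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\B\emb\A\emb\G$ by Theorems \ref{thm:least} and~\ref{thm:sub},
and the alternatives exclude each other by Theorem~\ref{thm:non}. If $\A$
has parallel convergence then (i) holds by Lemma~\ref{lem:por}.

Suppose it does not. Fix a nonconstant test $t_0$. By
Lemma~\ref{lem:tests} the set $U_0=\{x\mid t_0x=\I\}$ is stable. It
contains some element $u$, and by monotonicity it does not contain $\bot$.
Starting from $U_0$, repeatedly add the sides of the rectangles given by
Lemma~\ref{lem:rect}. This produces a countable family $\Uf$ of nonempty
stable sets. By Theorem~\ref{thm:stable} it remains to show that $\Uf$
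separates points.

Let $b\neq b'$. By (C2) and symmetry we may assume that $tb=\I$ and
$tb'=\bot$ for a test $t$. Take $a$ with $ax=txu$. Then $ab=u\in U_0$ and
$ab'=\bot\notin U_0$. If $V\times W$ is the rectangle of $U_0^*$ that
contains $(a,b)$, then $W\in\Uf$ contains $b$ but not~$b'$.
\end{proof}

We have not investigated whether decidability can be dropped from
Theorem~\ref{thm:least}, or (C1) and (C2) weakened in
Theorem~\ref{thm:dichotomy}.

\section{Models between $\B$ and $\Sm$}\label{sec:between}

By Theorem~\ref{thm:dichotomy}, no concrete completion lies strictly
between $\Sm$ and $\G$. Between $\B$ and $\Sm$ there are many. We obtain
them by adding to $\B$ finite tests in the style of Berry's stable but
nonsequential function~\cite{Berry}. To separate them we use a form of
Sieber's sequentiality relations~\cite{Sieber}, as is done for degrees of
parallelism in~\cite{Bucciarelli}. Continuity of embeddings is what makes
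these relations applicable to arbitrary embeddings.

In this section $p$ and $q$ are primes $\geq5$. A \emph{progression} is a
set $\{v-d,v,v+d\}\subseteq\Z_p$ with $d\neq0$. Two distinct points $x,y$
lie in exactly three progressions, whose third points are $2x-y$, $2y-x$,
and $(x+y)/2$. A \emph{cell} is a subset of $\Z_p$ of size two or three
that is not a progression.

\begin{lemma}\label{lem:rigid}
If $p\neq q$ and $h:\Z_p\to\Z_q$ maps no progression onto a cell, then $h$
is constant.
\end{lemma}
\begin{proof}
The image of a progression is a point or a progression. So if $h(x)=h(y)$
with $x\neq y$, then by induction $h$ is constant on the points
$x+n(y-x)$, that is, on $\Z_p$. Otherwise $h$ is injective, and maps the
three progressions through $x,y$ onto the three through $h(x),h(y)$. Then
its range is closed under $(u,v)\mapsto2v-u$, so $h$ is onto and $p=q$.
\end{proof}

Code the cells of $\Z_p$ by numbers. For $v\in\Z_p$, let $\sigma^p_v$ be
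the function with constant value $v$ whose domain is the set of cells
containing $v$. For fixed $p$ these functions are pairwise incompatible.

Let $J$ be a set of primes $\geq5$. Extend oracle machines by an
instruction $\mathrm{gate}(q,d)$, whose arguments may be computed. We
define the function $\Psi^\chi_d$, computed by program $d$ from the
partial oracle $\chi$, as the union of increasing stages
$\Psi^\chi_{d,n}$. Stage $0$ is empty. At stage $n+1$ the program is run
as usual. The instruction $\mathrm{gate}(q,d')$ lets it proceed if
$q\in J$ and $\Psi^\chi_{d',n}$ extends some $\sigma^q_v$, and makes it
diverge otherwise. Let $\B[J]$ be the set of partial functions with
application
\[
\varphi\cdot\psi=\Psi^{\varphi\oplus\psi}_{\varphi(0)}.
\]

There is a universal program, which executes gates as it meets them. There
is also a computable function $\mathrm{sub}$ such that
\[
\Psi^\chi_{\mathrm{sub}(d,d')}=\Psi_d^{\xi},\qquad\text{where }\xi=\Psi^\chi_{d'}.
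\]
Namely, using the recursion theorem, let $\mathrm{sub}(d,d')$ simulate
$d$, answer its queries by running $d'$, and replace each
$\mathrm{gate}(q,d'')$ of $d$ by $\mathrm{gate}(q,\mathrm{sub}(d'',d'))$.
Both inclusions follow by induction on stages. Hence one program computes
$ac(bc)$ from $a\oplus b\oplus c$, and $k$ and $s$ are obtained as in
$\B$, by storing the arguments behind an index.

Convergent computations are finite trees, so application is continuous.
Each stage is stable in $\chi$, by induction: compatible oracles that pass
the same gate must pass it with the same $\sigma^q_v$. So application is
stable. The proof of Proposition~\ref{prop:concrete} for $\B$ applies
unchanged. Thus $\B[J]$ is concrete, and $\B\emb\B[J]\emb\Sm$.

Fix $p$ and let $I=\Z_p\cup\{*\}$. Call a family $(\chi_v)_{v\in I}$ of
partial functions \emph{good} if for every $m$:
\begin{enumerate}[label={\rm(\arabic*)}]
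\item if $\chi_v(m)\darrow$ for all $v$ in a progression, then these three
values are equal;
\item if $\chi_v(m)\darrow$ for all $v\in\Z_p$, then $\chi_*(m)\darrow$
and all values are equal.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $p\notin J$, then good families are closed under pointwise application
in $\B[J]$.
\end{lemma}
\begin{proof}
Let $(\chi_v)$ be good. As $I$ is finite and application is computed by
one program, it suffices to show by induction on $n$ that
$(\Psi^{\chi_v}_{d,n})_v$ is good for all $d$. Consider the computations
at stage $n+1$ on a fixed input. If they converge for all $v$ in a
progression, then by (1) they receive the same answers to their queries,
so they are identical. This gives (1).

If they converge for all $v\in\Z_p$, then they are all identical, and we
show that the computation for $*$ follows them. By (2) its queries receive
the same answers. Suppose they pass $\mathrm{gate}(q,d')$. Then $q\neq p$.
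Put $\xi_v=\Psi^{\chi_v}_{d',n}$, and for $v\in\Z_p$ choose $h(v)$ with
$\sigma^q_{h(v)}\subseteq\xi_v$. If $h$ mapped a progression onto a cell
$u$, then $\xi_v(u)=h(v)$ would be defined and nonconstant on that
progression, contrary to the induction hypothesis. So $h$ has a constant
value $z$, by Lemma~\ref{lem:rigid}. By (2) for $(\xi_v)$ we get
$\sigma^q_z\subseteq\xi_*$, and the computation for $*$ also passes the
gate.
\end{proof}

\begin{theorem}\label{thm:between}
$\B[J]\emb\B[J']$ if and only if $J\subseteq J'$. Hence
\[
\K_2<\B<\Sm<\G,
\]
and the concrete completions between $\B$ and $\Sm$ contain a copy of
every countable partial order and an antichain of size continuum.
\end{theorem}
\begin{proof}
If $J\subseteq J'$, then a machine for $J'$ with parameter $J$ can
simulate the machines for $J$. It checks that $q\in J$ before each gate,
and translates indices as for $\mathrm{sub}$. So the application of
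$\B[J]$ is representable in $\B[J']$, and Lemma~\ref{lem:sim} applies.

Now let $p\in J\setminus J'$, and suppose $F:\B[J]\to\B[J']$ is an
embedding. Since $\B[J]$ has property $(*)$, the proof of
Theorem~\ref{thm:cont} shows that $F$ is continuous, hence monotone. Let
$u_1,\ldots,u_l$ be the cells of $\Z_p$. There is $g\in\B[J]$ such that
$gx_1\cdots x_l$ is $0^\omega$ if the function $u_j\mapsto x_j(0)$ extends
some $\sigma^p_v$, and $\emptyset$ otherwise. For $v\in I$, let $x_j^v$ be
the constant function $v$ if $v\in u_j$, and $\emptyset$ otherwise.

Each family $(F(x_j^v))_v$ is good. Indeed, if $F(\emptyset)(m)\darrow$,
then all its members have this value at $m$. If not, they can be defined
at $m$ only for $v\in u_j$, and $u_j$ contains no progression. Constant
families are also good. So by Lemma~\ref{lem:good} the family
$(F(gx_1^v\cdots x_l^v))_v$ is good. It equals $F(0^\omega)$ on $\Z_p$ and
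$F(\emptyset)$ at $*$. By (2) we get $F(0^\omega)\subseteq F(\emptyset)$,
which is impossible for a monotone injection.

Finally, $\Sm\emb\B$ would give $\B[\{5\}]\emb\B[\emptyset]$. The other
inequalities are strict by Theorem~\ref{thm:non}.
\end{proof}

\section{Relativized embeddings}\label{sec:rel}

For an oracle $X$, let $\K_2^X$, $\B^X$, and $\G^{X\oplus\overline X}$ be
the sub-pcas consisting of the total $X$-computable functions, the partial
$X$-computable functions, and the $X$-c.e.\ sets. By \cite{GT,LST},
\[
\K_2^X<\B^X<\G^{X\oplus\overline X}.
\]
These algebras are countable, so the counting argument of
Theorem~\ref{thm:cont} is not available. However, Lemma~\ref{lem:fix} uses
only \eqref{eq:closure}, and this can be obtained from the halting problem
in the manner of \cite[Theorem~3.1]{LST}. Decidable completions of
$\K_2^X$ are defined as for $\K_2$.

\begin{theorem}
If $\A$ is a decidable completion of $\K_2^X$ and
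$\A\emb\G^{X\oplus\overline X}$, then $\B^X\emb\A$.
\end{theorem}
\begin{proof}
Regard $\A$ as an algebra of $X$-c.e.\ sets with the topology of $\G$, and
let $F:\K_2^X\to\A$ be decidable. Suppose \eqref{eq:closure} fails for
some $g\in\K_2^X$. Then some finite $D\subseteq F(0^\omega)$ is contained
in no $F(0^n1g)$. Let $f_j=0^n1g$ if $j$ enters $X'$ at stage $n$, and
$f_j=0^\omega$ if $j\notin X'$. This sequence is uniformly $X$-computable.
So there are $a,b\in\K_2^X$ with $f_j=a(b^j0^\omega)$, where $b$ adds $1$
to all values. Hence the sets $F(f_j)=F(a)(F(b)^jF(0^\omega))$ are
uniformly $X$-c.e. But $j\notin X'$ if and only if $D\subseteq F(f_j)$, a
contradiction.

The proof of Lemma~\ref{lem:fix} uses only computable operations on reals.
It therefore gives a rational subalgebra of $\A$ in which all total
$X$-computable functions are tracked. Every $\varphi\in\B^X$ equals
$f\cdot f$ for such a function $f$, so the proof of Lemma~\ref{lem:B}
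embeds $\B^X$ into this subalgebra.
\end{proof}

\end{document}
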